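\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{proposition}{Proposition}
\def\C{\mathbb C}
\def\PP{\mathbb P}
\def\Z{\mathbb Z}
\def\Dc{\mathcal D}
\title{The Relaxed Tetrahedron Relation:\\Rigidity of the Algebro-Geometric Solutions\\and Exact Entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We prove a converse to Korepanov's construction of solutions of his
$3+1$-dimensional model from algebraic curves: they are dense in a whole
irreducible component of the variety of path-independent solutions, whose
dimension we find. We also show that the model as a whole is not integrable.
It violates the functional 4-simplex equation, and its lattice version in
$d+1$ dimensions has algebraic entropy exactly $\log 2d$ for every $d\ge3$.
\end{abstract}

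In $2+1$ dimensions, the re-factorization of three block matrices gives a
dynamical system with two properties. It has algebro-geometric solutions, and
it obeys the functional tetrahedron equation, so that the evolution does not
depend on the order of the elementary moves~\cite{dis,FTE}. Its geometric
counterparts are the Darboux nets of~\cite{Schief,ABS}.
Korepanov~\cite{K} relaxed the analogous problem for four matrices and obtained
a $3+1$-dimensional system with the first property. His paper does not say how
large the family of these solutions is, or whether the second property holds.
Later work on the 4-simplex equation, such as~\cite{KR,CKR,DK}, deals with
special families of matrices and unrelaxed relations. We know of no subsequent
analysis of the relaxed system.

Here we answer both questions. Theorem~\ref{t1} describes the solutions coming
from curves, counts their parameters, and shows that every path-independent
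solution close to a generic one of them again comes from a curve.
Theorem~\ref{t2} shows that the second property fails. Theorem~\ref{t3} gives
the exact degree growth on the regular lattice, in all dimensions.
``Generic'' always means ``in a nonempty Zariski open set''.

The relaxed relation of~\cite{K} is
\begin{equation}
A_{123}B_{145}C_{246}D_{356}\,\Phi_k=\Psi_k,\qquad k=1,\dots,5.
\label{relaxed}
\end{equation}
Here $\Phi_k,\Psi_k\in\C^6$ are given, and each unknown matrix acts only on the
three coordinates indicated. The matrices sit at the vertices of a
tetrahedron, which has twelve outer and six inner edges. Each edge carries five
numbers up to a common factor, that is, a point of $\PP^4$. Generically, a
$3\times3$ matrix exists at a vertex exactly when the six points around it lie
in a plane. Three of these points are outer and span that plane. The inner
points are the pairwise intersections of the four planes so obtained.

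The dynamical system consists of $N\ge4$ planes in $\mathbb R^3$, each moving
parallel to itself, with any three normals independent. We call them
\emph{walls}, and keep the word ``plane'' for planes in $\PP^4$. A \emph{state}
assigns a point of $\PP^4$ to each edge of the arrangement of walls, and to each
vertex a plane containing its six points. In a generic state the planes are
arbitrary and determine the points on the bounded edges. Each of the $N(N-1)$
unbounded edges contributes two more parameters, so the space of states has
dimension
\[
6\binom N3+2N(N-1)=N^2(N-1).
\]
An elementary move turns a tetrahedron inside out. It keeps the twelve outer
points, groups them into four new triples, and solves (\ref{relaxed}) with the
reversed order of factors. This is a birational map of states.

Denote the two sides of wall $j$ by $j+$ and $j-$, and identify them with
opposite facets of an $N$-dimensional hypercube $Q$. Facets belonging to
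different walls are \emph{adjacent}, and we write $st$, $stu$ for intersections
of pairwise adjacent facets. To a point of $\mathbb R^3$ there corresponds the
intersection of the sides on which it lies. Edges of the arrangement thus
become \emph{squares} (2-faces) of $Q$, vertices become \emph{cubes} (3-faces),
and moves become 4-faces. A \emph{net} assigns a point $p(f)$ to every square
and a plane $P(c)$ to every cube, so that
\begin{itemize}
\item $p(f)\in P(c)$ whenever $f\subset c$;
\item the points of any three pairwise adjacent squares of a cube span its plane;
\item the planes of two cubes with a common square have only one common point.
\end{itemize}
The positions of the walls at which a given face of $Q$ occurs form a convex
set, and the variable on that face does not change while the walls stay in this
set. Hence nets are the same as nondegenerate solutions that depend only on the
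position of the walls and not on the path. They form a quasi-projective
variety, and a net is determined by any one of its states. We identify points
and planes with the corresponding subspaces of $\C^5$.

Korepanov's solutions are constructed as follows. Take a curve of genus $g$,
five points $z_k$ on it, a divisor $\Dc$ of degree $g+2N-4$, and a pair of
points $\Dc_s$ for each facet $s$. For data in general position the space
$L(\Dc-\sum_{s\supset f}\Dc_s)$ of meromorphic functions is one-dimensional for
each square $f$. The point $p(f)$ is given by the values of such a function at
$z_1,\dots,z_5$.

We extract the linear algebra from this construction. A \emph{lift} of a net
over a face $G$ of dimension $k\ge4$ consists of a space $V$ of dimension $2k-3$,
a subspace $V_s$ for each facet $s$ of $G$, and a linear map $\pi\colon V\to\C^5$.
For each face $F\subset G$ with $\dim F\ge2$, we require that
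\[
V_F=\bigcap_{s\supset F}V_s\quad\text{have dimension}\quad 2\dim F-3,
\]
and that $\pi(V_f)=p(f)$, $\pi(V_c)=P(c)$ for squares and cubes. A net that has
a lift over $Q$ is called \emph{determinantal}, since its points are given by
Cramer's rule. By Riemann--Roch, Korepanov's nets are determinantal, with
$V=L(\Dc)$, $V_s=L(\Dc-\Dc_s)$, and $\pi$ the evaluation at the $z_k$. In genus
zero, $V$ consists of the polynomials of degree at most $2N-4$, and $V_s$ of the
multiples of a quadratic $q_s$. This is a net when the $q_s$ are pairwise
coprime, any three are linearly independent, and none vanishes at any $z_k$.

\begin{theorem}\label{t1}
Let $N\ge4$.

{\rm(a)} The determinantal nets form an irreducible family of dimension
$4N^2+2N-24$, that is, of codimension $(N-3)(N-4)(N+2)$ in the space of states.
For every $g\ge(2N-5)(N+3)/2$, a generic one is Korepanov's solution for a
smooth curve of genus $g$.

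{\rm(b)} A net is determinantal if and only if its restrictions to all 5-faces are.

{\rm(c)} A generic determinantal net has a Zariski neighbourhood, in the variety
of all nets, that consists of determinantal nets only. Thus Korepanov's
solutions are dense in an irreducible component of this variety.
\end{theorem}

The proof rests on two lemmas. Note first that if $\dim F\ge4$, and $F\cap s$,
$F\cap t$ are adjacent facets of $F$, then by counting dimensions
\begin{equation}
V_F=V_{F\cap s}+V_{F\cap t}.
\label{sum}
\end{equation}
In particular, every $V_F$ is spanned by the lines $V_f$ with $f\subset F$.

\begin{lemma}\label{glue}
A lift over a face $G$ is unique up to a unique isomorphism. It always exists if
$\dim G=4$. If $\dim G\ge6$, it exists whenever lifts exist over all facets of $G$.
\end{lemma}

\begin{proof}
An isomorphism of lifts is determined on each $V_f$, where $\pi$ is injective,
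so there is at most one. If $\dim G=4$, then $\C^5$ with its eight planes is a
lift, and for any other lift $\pi$ is an isomorphism by (\ref{sum}). If
$\dim G\ge5$, induction gives isomorphisms of two lifts over all facets, and
these agree on the intersections. Glue those of two adjacent facets. By
(\ref{sum}), the resulting isomorphism extends those of the facets adjacent to
both, and then those of the two remaining facets.

For existence, let $k=\dim G\ge6$, and let $V_s$ be lifts over the facets
$s=1\pm,\dots,k\pm$. By uniqueness, their subspaces $V_{st}$ are identified with
each other. Glue $V_{1+}$ and $V_{2+}$ along their common subspace to get a
space $V$ of dimension $2k-3$. Starting with these two inclusions, we construct
maps $\iota_s\colon V_s\to V$. Say that $s$ \emph{agrees} with $t$ if
$\iota_s=\iota_t$ on $V_{st}$. For pairwise adjacent $s,t,u,v$, formula
(\ref{sum}) gives two rules.
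\begin{itemize}
\item If $t$ agrees with $u$, then exactly one $\iota_s$ agrees with both.
\item If $s$ and $t$ both agree with $u$ and $v$, then $s$ agrees with $t$.
Indeed, $V_{st}=V_{stu}+V_{stv}$, because $k-2\ge4$.
\end{itemize}
Define $\iota_{j\pm}$ for $j\ge3$ by agreement with $1+$ and $2+$. By the second
rule, all adjacent pairs defined so far agree. Define $\iota_{1-}$ and
$\iota_{2-}$ by agreement with $3+$ and $4+$. By the second rule they agree with
all adjacent facets other than $3-$ and $4-$. Taking $u=5+$, $v=6+$ shows that
they agree with these too. The maps $\pi$ of $1+$ and $2+$ define $\pi$ on $V$,
and by (\ref{sum}) it extends the maps $\pi$ of the other facets.

Call an adjacent pair $(s,t)$ good if $\iota_s,\iota_t$ are injective and their
images span $V$. Let $(s,t)$ be good and $u$ be adjacent to both. The images of
$V_s$ and $V_u$ contain those of $V_{st}$ and $V_{tu}$, so they span $V$. They
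intersect in dimension at least $2k-7$, so $\iota_u$ is injective and $(s,u)$ is
good. Since $(1+,2+)$ is good, all adjacent pairs are. Hence
$V_s\cap V_t=V_{st}$ inside $V$. All further intersections can be computed
within facets, and we have a lift.
\end{proof}

The only possible obstructions therefore lie in the 5-faces. The next lemma
shows that they cannot be created by deforming a generic determinantal net.

\begin{lemma}\label{rigid}
Let $U_s$, $s=0\pm,\dots,4\pm$, be ten generic two-dimensional subspaces of
$E=\C^7$. Put $U_{st}=U_s+U_t$ and $U_{stu}=U_s+U_t+U_u$. Suppose that elements
$y_{st}=-y_{ts}\in E/U_{st}$, given for adjacent $s,t$, satisfy
\begin{equation}
y_{st}+y_{tu}+y_{us}\equiv0 \pmod{U_{stu}}
\label{cocycle}
\end{equation}
for all pairwise adjacent $s,t,u$. Then $y_{st}=y_s-y_t$ for some $y_s\in E/U_s$.
\end{lemma}

\begin{proof}
Sets of pairwise adjacent indices are the simplices of the boundary of a
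cross-polytope. Let $\Sigma$ be its equator, the 3-sphere with vertices
$1\pm,\dots,4\pm$. On the open set where all the sums $U_{stu}$ are direct, the
lemma asserts the exactness of a complex of vector bundles at one term. This is
an open condition, so one configuration suffices. We keep the eight $U_t$,
$t\in\Sigma$, generic, and choose $U_{0+}$ and $U_{0-}$ in a special way.

\emph{Step 1.} For a tetrahedron $\sigma$ of $\Sigma$, let
$K_\sigma\subset\bigoplus_{t\in\Sigma}U_t$ be the line of linear relations among
the $U_t$, $t\in\sigma$. We claim that the nine lines $K_\sigma$ for which
$\sigma$ contains neither $\{1-,2-\}$ nor $\{3-,4-\}$ are independent.

Again one example suffices. Let $E$ be dual to the polynomials of degree at
most~6, and let $U_t$ be spanned by the evaluations at the roots of a generic
quadratic $q_t$. Then $K_\sigma$ is spanned by the vector of residues of
$1/\prod_{t\in\sigma}q_t$. With $r_i=q_{i+}/q_{i-}$, we need the nine products
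$\{1,r_1,r_2\}\cdot\{1,r_3,r_4\}$ to be independent. After clearing denominators
this is an open condition on the coefficients of the $q_t$. It holds for
\[
r_1=z^2,\qquad r_2=z^{-2},\qquad r_3=\frac1{(z-1)(z-2)},\qquad
r_4=\frac{z^2}{(z-3)(z-4)}.
\]
Indeed, let $a+br_3+cr_4=0$ with $a,b,c$ in the span of $1,z^2,z^{-2}$. The poles
force $b=\beta(z^2-1)(z^2-4)/z^2$ and $c=\gamma(z^2-9)(z^2-16)/z^2$. The odd part
of the relation is then $3\beta/z+7\gamma z=0$, so $a=b=c=0$.

\emph{Step 2.} Let $T=\{1\pm,2\pm,3-,4-\}$. We claim that there are subspaces
$U\subset M\subset E$, of dimensions 2 and 4, such that $M$ meets each $U_t$,
$t\in T$, in a line, and the following hold. Here
$P_t=(U+U_t)^\perp$ is regarded as a plane in $\PP(U^\perp)=\PP^4$.
\begin{itemize}
\item[(i)] For adjacent $t,u\in\Sigma$, the sum $U+U_t+U_u$ is direct, so that
$P_t\cap P_u$ is a point $p(t,u)$.
\item[(ii)] For each tetrahedron $\sigma\subset T$, the four lines $M\cap U_t$,
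$t\in\sigma$, are independent, and any three of these $U_t$ together with $U$
span $E$.
\item[(iii)] Linear functionals $\xi_t$ on the eight $P_t$ that agree on all the
$p(t,u)$ are restrictions of one functional on $U^\perp$.
\end{itemize}

Consider the variety of all $(U,M,(U_t)_{t\in\Sigma})$ with $U\subset M$ and
$M\cap U_t\ne0$ for $t\in T$. It is a bundle over a flag variety whose fibre is a
product of Schubert varieties, so it is irreducible. It maps onto the space of
all $(U_t)_{t\in\Sigma}$. Indeed, each condition on $M\in\mathrm{Gr}(4,7)$ has the
special Schubert class of codimension two. By Pieri's rule, the sixth power of
this class counts semistandard tableaux of shape $(3,3,3,3)$ and content
$(2^6)$, and the rows $112$, $233$, $445$, $566$ form such a tableau. Conditions
(i)--(iii) are open, so it remains to see that each holds somewhere on this
variety.

The lines $M\cap U_t$ can be chosen freely in $M$, which gives the first half of
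(ii). The other conditions concern only the planes $P_t$. These are arbitrary,
except that those with $t\in T$ meet the plane $\Pi=M^\perp$ in lines. For a
generic choice, two such planes meet only at the intersection point of their
lines, and no three of the lines are concurrent. This gives (i) and (ii).

For (iii), choose the planes other than $P_{3+}$ generically, subject to the
conditions just stated. Let $P_{3+}$ be a generic plane through a generic point
$x$ of the line joining $p(1+,2+)$ and $p(1+,4+)$. Then (i) holds, and
$p(1+,3+)=x$. Subtracting a functional on $U^\perp$, we may assume that
$\xi_{2+}=\xi_{4+}=0$. Then $\xi_{1+}(x)=0$. Now each $\xi_t$ in the following
table, read from left to right, vanishes at the three points $p(t,u)$ indicated:
{\small
\[
\begin{array}{c|c|c|c|c|c|c}
t&3+&1-&2-&1+&3-&4-\\ \hline
u&1{+},2{+},4{+}&2{+},3{+},4{+}&1{-},3{+},4{+}&2{-},3{+},4{+}&1{+},2{+},4{+}&1{+},2{+},3{+}
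\end{array}
\]}%
Each triple spans $P_t$. For $t=3+$ this follows from the choice of $P_{3+}$. For
$t=1+$, the triple has the same span as $p(1+,2-)$, $p(1+,2+)$, $p(1+,4+)$. In
this and the remaining cases we have two distinct points and a third one that is
generic in $P_t$. So all the $\xi_t$ vanish, which proves (iii).

Put $U_{0+}=U$. Choose $U_{0-}$ in the same way, with $\{1\pm,2\pm,3-,4-\}$
replaced by $\{3\pm,4\pm,1-,2-\}$.

\emph{Step 3.} Lift $y$ to an $E$-valued 1-cochain $\hat y$. Let
$\rho\colon\bigoplus_sU_s\to E$ be the summation map. By (\ref{cocycle}),
$\delta\hat y=\rho\alpha$, where the 2-cochain $\alpha$ takes its value on the
triangle $stu$ in $U_s\oplus U_t\oplus U_u$. Put $\kappa=\delta\alpha$. For every
tetrahedron $\sigma$, the value $\kappa(\sigma)$ is a linear relation among the
$U_s$, $s\in\sigma$.

Let $\sigma\subset\Sigma$ contain $\{3-,4-\}$, so that $\sigma\subset T$. Since
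$\delta\kappa=0$, the value $\kappa(\sigma)$ is a signed sum of the values of
$\kappa$ on the four tetrahedra $\{0+,u,v,w\}$ with $u,v,w\in\sigma$. By (ii),
there is only one relation among $U,U_u,U_v,U_w$, up to a factor. It is the
relation among $U$ and the three lines $M\cap U_u$, $M\cap U_v$, $M\cap U_w$,
which are dependent because $\dim M=4$. Hence $\kappa(\sigma)$ is a relation
among the four lines $M\cap U_t$, $t\in\sigma$, and it vanishes by (ii). In the
same way, using $0-$, we get $\kappa(\sigma)=0$ if $\sigma\supset\{1-,2-\}$.
Since $\kappa$ is a coboundary, its sum over the oriented tetrahedra of $\Sigma$
is zero. By Step~1, the other nine values vanish as well.

Thus $\alpha$ is a cocycle on $\Sigma$. Its $U_t$-component is supported on the
triangles containing $t$, so it amounts to a 1-cocycle on the link of $t$, which
is a 2-sphere. It is therefore the coboundary of a $U_t$-valued cochain
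supported on the edges containing $t$. Subtracting these cochains from $\hat y$
does not change $y$, and gives $\delta\hat y=0$ on $\Sigma$. Since
$H^1(\Sigma)=0$, we may subtract a family of the form $y_s-y_t$ and assume that
$y=0$ on $\Sigma$. Now (\ref{cocycle}) says that the elements
$y_{0+,t}\in E/(U+U_t)=P_t^*$ agree on the points $p(t,u)$. By (iii) they come
from one $y_{0+}\in E/U$. The same holds for $0-$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t1}]
Part (b) follows from Lemma~\ref{glue} by induction on the dimension of faces.

(a) The data $(V_s,\pi)$ that give nets form an open subset of a product of
Grassmannians and a vector space. It is nonempty, as the genus zero example
shows. By Lemma~\ref{glue}, the data giving one net form a free orbit of
$\mathrm{GL}(V)$. The dimension of the family is therefore
\[
2N\cdot2(2N-5)+5(2N-3)-(2N-3)^2=4N^2+2N-24 .
\]

We use the following result of Atanasov, Larson and Yang~\cite{ALY}. If $e\ge g+r$
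and $(e,g,r)\ne(5,2,3),(7,2,5)$, then a smooth curve in $\PP^r$ of degree $e$ and
genus $g$, with nonspecial hyperplane section, passes through $n$ general points
whenever $(r-1)n\le(r+1)e-(r-3)(g-1)$. In $\PP(V^*)$ take two points $\Dc_s$ on
each line $V_s^\perp$, and the five points $z_k$ given by the components $\pi_k$
of $\pi$. For $r=2N-4$, $n=4N+5$ and $e=g+r$, the inequality becomes
$g\ge(2N-5)(N+3)/2$. Choose $h\in V$ with all $\pi_k(h)=1$, and let $\Dc$ be its
divisor on the curve. By Riemann--Roch, $v\mapsto v/h$ identifies $V$ with
$L(\Dc)$. It identifies $V_s$ with $L(\Dc-\Dc_s)$, and $\pi$ with evaluation at
the $z_k$.

(c) For $N=4$ all nets are determinantal. Let $N=5$, and take a generic
determinantal net. Put $E=V^*$ and $U_s=V_s^\perp$, and embed $W=(\C^5)^*$ in $E$
by $\pi^*$. Then $E=W\oplus U_s$ for each $s$. Let $x_s\colon Z\to E$ be the
section of $E\to Z=E/W$ with image $U_s$. The annihilator of the plane $P(st)$ is
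\[
L_{st}=W\cap U_{st}=(x_s-x_t)(Z).
\]
A first-order deformation of the net is determined by that of its planes. So it
is given by replacing $x_s-x_t$ with $x_s-x_t+\varepsilon y_{st}$, where
\[
y_{st}=-y_{ts}\colon Z\to W/L_{st}=E/U_{st}.
\]
The deformed point of the square $stu$ is annihilated by the images of three
such maps. It is then annihilated by the image of their sum, which is
$\varepsilon(y_{st}+y_{tu}+y_{us})$. This is condition (\ref{cocycle}) for
$y(z)$, for each $z\in Z$. By Lemma~\ref{rigid}, $y_{st}(z)=y_s-y_t$. Such
families form a space of dimension at most $10\cdot5-7=43$, because constant
families $y_s\in E$ give zero. As $\dim Z=2$, the tangent space to the variety of
nets has dimension at most $86$. This is the dimension found in (a). Hence the
variety of nets is smooth at our point and coincides near it with the
determinantal family.

For $N>5$, any lift over a 5-face is the restriction of some data $(V_s,\pi)$
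on~$Q$. So a generic determinantal net restricts to generic determinantal nets on
all 5-faces. By the case $N=5$, all nets in a neighbourhood of it are
determinantal on every 5-face, and (b) applies.
\end{proof}

We turn to path independence. The positions of five walls, up to translations,
form a two-dimensional space. Five lines, on each of which four walls have a
common point, cut it into ten sectors. The functional 4-simplex equation for
the model says that the two sequences of five moves leading from a sector to the
opposite one give the same map. Equivalently, the composition $R$ of the ten
moves around the origin is the identity.

\begin{theorem}\label{t2}
Korepanov's model violates the functional 4-simplex equation. The birational map
$R$ acts on a space of dimension $100$, and near a generic algebro-geometric
state its fixed points form a variety of dimension $86$.
\end{theorem}

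\begin{proof}
The state of a net is a fixed point of $R$ at which all ten moves are regular.
Conversely, a fixed point near it assigns a single value to every square and
cube, because the sectors in which a face occurs are consecutive. The
nondegeneracy conditions are open, so this assignment is a net close to the
given one. Now apply Theorem~\ref{t1} with $N=5$.
\end{proof}

Theorem~\ref{t1}(c) cannot be extended to all nets, because there are further
solutions in which the curve is replaced by the projective plane.

\begin{proposition}
Let $N\ge5$. Take generic linear forms $q_s$ in three variables, and a generic
linear map $\pi$ from the forms of degree $N-2$ to $\C^5$. Then the points
$p(f)=\pi\bigl(\prod_{s\supset f}q_s\bigr)$ define a net that is not a limit of
determinantal nets.
\end{proposition}

\begin{proof}
The six products belonging to a cube span at most three dimensions. When $\pi$
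is the evaluation at five generic points of a smooth conic, we get a genus zero
net. So we get a net for generic $\pi$.

Restricting to a 5-face, we may assume that $N=5$. For any net, consider the
families $(y_s)$ of ten functionals on $\C^5$ such that $y_s-y_t$ vanishes on
$P(st)$. For a determinantal net they form a space of dimension at least~7: take
for $y_s$ the $W$-component of a vector of $E=W\oplus U_s$. By semicontinuity the
same bound holds for limits. We show that here the dimension is~5.

Let $S_m$ be the space of forms of degree $m$. The functionals $y_s\circ\pi$ on
$q_sS_2$ agree on the subspaces $q_sq_tS_1$. Using $q_{1+},q_{2+},q_{3+}$ as
coordinates, glue the corresponding three functionals to a functional $\varphi$
on $S_3$. The space $q_sS_2$ is the sum of any three subspaces $q_sq_tS_1$, so
$\varphi$ extends $y_s\circ\pi$ first for $s=4\pm,5\pm$, and then for all $s$. In
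particular, $\varphi$ vanishes on each $\ker\pi\cap q_sS_2$.

For generic $\pi$ we have $\pi(q_sS_2)=\C^5$ for all $s$, and these intersections
span $\ker\pi$. Indeed, this is an open condition, and it holds when $\ker\pi$ is
spanned by five cubics $q_{j+}C_j$ with generic conics $C_j$. The reason is that
on each line $q_s=0$ any four of these cubics that do not vanish identically are
independent. Hence $\varphi=y\circ\pi$ for a single functional $y$, and all the
$y_s$ equal $y$.
\end{proof}

The proof shows that generic genus zero solutions are limits of these nets. So
the word ``generic'' in Theorem~\ref{t1}(c) is also needed. We do not classify
the remaining components of the variety of nets.

On a regular lattice each move is determined in advance, and path dependence
does not arise. There one can test integrability by the growth of
degrees~\cite{BV,Viallet}. We do this in every dimension $d\ge2$. A product of
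$d+1$ matrices of size $d\times d$, arranged along a $d$-simplex, has
$(2d-1)\binom{d+1}2$ parameters modulo gauge. The analogue of (\ref{relaxed})
thus involves $2d-1$ vectors. Edges carry one-dimensional subspaces of
$\C^{2d-1}$ and vertices carry $d$-dimensional ones, which we still call points
and planes.

Let the walls be cut out by the hyperplanes $x_i\in\Z+\frac12$ on a moving
hyperplane $x_0+\dots+x_d=\mathrm{const}$ in $\mathbb R^{d+1}$. The vertices
correspond to the $d$-faces of $\Z^{d+1}$. Write $P_l(n)$ for the plane on the
$d$-face that has lowest corner $n$ and is perpendicular to $e_l$. The moves give
\begin{equation}
p_{kl}(n)=P_l(n-e_k)\cap P_k(n-e_l),\qquad
P_l(n)=\sum_{k\ne l}p_{kl}(n).
\label{lattice}
\end{equation}
Time is $|n|=n_0+\dots+n_d$, and the planes with $|n|=0$ are free initial data.
The case $d=2$ is the Darboux net, and $d=3$ is Korepanov's model.

\begin{theorem}\label{t3}
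Let $d\ge3$, and let each initial plane run through a generic line of the
Grassmannian, with a common parameter $\lambda$. Then the Pl\"ucker coordinates of
$P_l(n)$ with $|n|=m$, after cancellation of common factors, have degree exactly
$(2d)^m$ in $\lambda$. Hence the algebraic entropy is $\log 2d$. For Korepanov's
model it is $\log6$.
\end{theorem}

The proof uses the principle, familiar from~\cite{FS}, that degrees drop only
when a hypersurface is eventually mapped into an indeterminacy locus. A related
result on the degree growth of skew pentagram maps is due to
Weinreich~\cite{W}. Here the required orbits come from genus zero solutions.

\begin{proof}
In Pl\"ucker coordinates, the intersection in (\ref{lattice}) is bilinear and the
sum is $d$-linear. The first vanishes when the two planes are not transversal,
which happens in codimension~2. The second vanishes when the $d$ points are
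dependent, which happens in codimension~$d$. In these cases we call the step
undefined. Iterating gives an expression of degree $(2d)^m$ for our plane, which
vanishes exactly when some step of its computation is undefined. It suffices to
show that this happens in codimension at least~2, for a generic curve of the
kind in the theorem then avoids this set.

The variables come in alternating layers of planes and points. The
\emph{successors} of a plane $P_l(n)$ are the $d$ points $p_{kl}(n+e_k)$, and
those of a point $p_{kl}(n)$ are the two planes $P_k(n)$, $P_l(n)$. For a
variable $x$, let $H_x$ be the set of values of its layer at which the successors
of $x$ are defined but degenerate, that is, dependent or non-transversal. This
set is an irreducible hypersurface. If $x$ is a point, it is given by the
vanishing of the determinant of the $2d-1$ points that span the two successors.
If $x$ is a plane, its successors are cut out on it by $d$ distinct other planes.
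So $H_x$ is a bundle with irreducible fibres over the variety of planes with $d$
dependent points on them, which is irreducible.

Next we find a point of $H_x$ from which all later steps are defined. Take
polynomials $a_i,b_i$, $i=0,\dots,d$, of degree $d-1$, and $2d-1$ distinct numbers
at which none of them vanishes. Identify functions with their vectors of values
at these numbers; this is injective on polynomials of degree at most $2d-2$. Let
$\Lambda$ be the space of polynomials of degree at most $d-1$, and put
\[
\gamma^n=\prod_i(b_i/a_i)^{n_i},\qquad
P_l(n)=\gamma^na_l\Lambda,\qquad p_{kl}(n)=\C\,\gamma^na_ka_l .
\]
Then $P_l(n-e_k)=\gamma^{n-e_k-e_l}b_l\Lambda$. Hence this is a solution of
(\ref{lattice}), with all steps defined, provided that
\begin{equation}
\text{the $b_i$ are pairwise coprime, and any $d$ of the $a_i$ are independent.}
\label{forward}
\end{equation}
The successors of $P_l(n)$ are spanned by $\gamma^na_lb_k$, $k\ne l$. So the
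solution lies on $H_x$ for $x=P_l(n)$ if the $b_i$ are distinct members of a
generic pencil. It lies on $H_x$ for $x=p_{kl}(n)$ if $a_k$ and $a_l$ have a
common root. For $d\ge3$, either choice is compatible with (\ref{forward}), the
other polynomials being generic. For $d=2$, neither is.

Now fix the plane to be computed. For each layer, let $B$ be the closed set of
values from which some later step of the computation is undefined. We show that
$\operatorname{codim}B\ge2$, going backwards from the last layer, where $B$ is
empty. Let $X'$ be the space of those variables of the next layer that occur in
the computation, and let $B'\subset X'$ be the corresponding set. Let $x$ range
over the variables of the present layer that occur in the computation. Let $X$ be
the space of these variables and of the finitely many others needed to define
all their successors. Let $X^0\subset X$ be the open set where all these
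successors are defined and nondegenerate.

On a fibre of the map $X^0\to X'$, each $x$ is incident to those of its
successors that occur in $X'$. By nondegeneracy, each such incidence imposes
$d-1$ independent conditions on $x$. A point has dimension $2(d-1)$ and is
computed from two variables, while a plane has dimension $d(d-1)$ and is computed
from $d$ variables. So the total number of conditions is $\dim X'$, and all
fibres have dimension at most $\dim X-\dim X'$. Therefore $B\cap X^0$, which is
the preimage of $B'$, has codimension at least~2. The complement of $X^0$
consists of the $H_x$ and a set of codimension at least~2. Each $H_x$ is
irreducible and, by the solutions above, is not contained in $B$. Hence
$\operatorname{codim}B\ge2$.
\end{proof}

\end{document}
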